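\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}

\title{Coexistence in the internal DLA tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Internal diffusion limited aggregation on $\Z^2$ builds a spanning tree, in which
each site is joined to the site from which its particle arrived. We prove that
this tree almost surely has at least four ends, and that every infinite branch
has an asymptotic direction. In particular, four colours competing for harmonic
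measure can coexist. The proof shows that the angle of an interface between two
colours has a deterministic drift, up to errors which are summable over all
scales.
\end{abstract}

\section{Introduction}

We study competition in internal diffusion limited aggregation (internal DLA) on
$\Z^2$. Colour the sites of the cluster, and let each new site inherit the colour
of the site from which its particle arrived. Each colour then grows at a rate
given by its harmonic measure, and one can ask whether several colours can all
grow for ever. Turnbull and Turner \cite{TT} treated this question for a variant
of the Hastings--Levitov model HL(0). There the harmonic measure of one colour is
a real-valued Markov process, so coexistence is decided by comparing its drift
with its variance. In internal DLA the corresponding process is not Markov,
because it feels the microscopic shape of the whole cluster. We show that it is
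close enough to being Markov for the same comparison to be made.

\subsection{The internal DLA tree}

Let $\cA_1=\{0\}$. Given $\cA_n$, run a simple random walk from $0$ until it
first leaves $\cA_n$, say by stepping from $y$ to $z$. Set
$\cA_{n+1}=\cA_n\cup\{z\}$ and call $y$ the \emph{parent} of $z$. The edges
joining sites to their parents form a spanning tree $\cT$ of $\Z^2$. A
\emph{branch} is a path in which each site is the parent of the next. The number
of \emph{ends} of $\cT$ is the largest number of disjoint infinite branches.

The shape of the cluster is well understood. Lawler, Bramson and Griffeath
\cite{LBG} proved that it is asymptotically a disc, and its fluctuations were
bounded in \cite{AG,JLS}. Write $B_\rho=\{y\in\Z^2:|y|<\rho\}$. We use the
following form of the result.

\begin{theorem}[Jerison, Levine and Sheffield \cite{JLS}]\label{thm:JLS}
For every $\gamma$ there is $a<\infty$ such that, for all large $r$,
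\[
\PP\big(B_{r-a\log r}\subset\cA_{\lfloor\pi r^2\rfloor}\subset B_{r+a\log r}\big)
\ge1-r^{-\gamma}.
\]
\end{theorem}

Much less is known about the tree. Chenavier, Coupier and Rousselle \cite{CCR}
raised the question of whether it has several infinite branches with asymptotic
directions, and introduced a directed forest as a translation invariant
substitute. As far as we are aware, it was not known that $\cT$ has more than one
end, or that any infinite branch has a direction. For the Richardson model,
coexistence of two colours is due to H\"aggstr\"om and Pemantle \cite{HP} (see
also \cite{GM}), and of four colours to Hoffman \cite{Hof}. Those proofs use the
first-passage metric, which has no counterpart here.

\subsection{Harmonic measure}

For finite $A\subset\Z^2$, let $G_A(x,y)$ be the expected number of visits to $y$
by a walk started at $x$ and killed on leaving $A$. The walk exits through the
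edge $(y,z)$ with probability $G_A(x,y)/4$. We write $\omega(z)$ for the
probability that a walk from $0$ exits at $z$. This is the harmonic measure which
drives the growth.

Since the cluster is nearly a disc, the harmonic measure of a colour is
essentially the angle between its two interfaces, divided by $2\pi$. We therefore
follow the angle of one interface. In HL(0) the harmonic measure of a colour
converges to a Brownian motion and one colour always wins \cite{NT}. In \cite{TT}
coexistence is restored by a carefully tuned drift. For internal DLA we find the
opposite balance: the total variance of the angle is finite, and there is a drift
that we cannot compute. The symmetries of the lattice show that, whatever this
drift is, it cannot carry an interface across an axis or a diagonal.

\subsection{Competition between subtrees}

Our main result is the following.

\begin{theorem}\label{thm:main}
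Almost surely, $\cT$ has at least four ends and every infinite branch has an
asymptotic direction. Moreover, there is a deterministic continuous
$2\pi$-periodic function $v$, odd about every multiple of $\pi/4$, such that
almost surely all these directions are zeros of $v$.
\end{theorem}

We do not determine the exact number of ends, or whether $v$ vanishes
identically. The argument is planar.

The main difficulty is to show that an interface forgets the shape of the
cluster. By the abelian property \cite{DF}, an extra particle can be postponed
without changing the law of the cluster. Levine and Silvestri \cite{LS} used this
to show that internal DLA on a cylinder forgets its initial profile. The tree,
however, does depend on the order of the particles. We compute the effect of
exchanging two particles exactly (Lemma \ref{lem:comm}). It is supported on the
interface, and it is small because harmonic measures seen from two distant points
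are locally almost proportional. This gain alone is borderline. The remaining
gain comes from the Cauchy--Schwarz bound on the total influence of a monotone
function, familiar from the analysis of Boolean functions \cite{OD}. Non-crossing
of paths has been used to prove laws of large numbers in dynamic environments by
Blondel, Hil\'ario and Teixeira \cite{BHT}, under a decoupling hypothesis that we
do not have.

Section \ref{sec:cluster} collects estimates for nearly circular clusters. In
Section \ref{sec:drift} we show that the mean displacement of an interface
depends only on its direction. Section \ref{sec:limit} constructs $v$ and proves
Theorem \ref{thm:main}, and Section \ref{sec:example} gives an explicit instance
of coexistence.

\section{Cluster estimates}\label{sec:cluster}

Throughout, $T$ is a large parameter, $L=(\log T)^2$, and $r$ is a radius with
$T^{20}\le r\le T^{50}$. Increasing $r$ by $o(r)$ affects none of the estimates.
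The letters $C,c$ denote positive absolute constants, and $a\lesssim b$ means
$a\le L^Cb$. A quantity is \emph{negligible} if it is $O(T^{-\gamma})$ for every
$\gamma$, uniformly in the other data. An event holds \emph{w.h.p.}\ if its
complement has negligible probability. We write $B(x,\rho)=\{y\in\Z^2:|y-x|<\rho\}$.

A set $A$, not necessarily connected, is \emph{$r$-flat} with width $K$ if
$B_{r-KL}\subset A\subset B_{r+KL}$. We start from $K=1$, and $K$ will never
exceed $10$. Let $A(n)$ be the result of adding $n$ particles from $0$ to $A$,
and let $r(n)=(r^2+n/\pi)^{1/2}$. The \emph{root} of a site is its most recent
ancestor in $A$; a site of $A$ is its own root.

We use three standard facts \cite{LL}. First, if $\Delta f(y)$ is the mean of $f$
over the neighbours of $y$ minus $f(y)$, then the potential kernel satisfies
$\Delta\mathfrak a=\mathbf 1_{\{0\}}$ and
$\mathfrak a(y)=\frac2\pi\log|y|+\mathrm{const}+O(|y|^{-2})$. Second,
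$G_{B_\rho}(0,y)=\frac2\pi\log(\rho/|y|)+O(1/\rho)$ for $\rho/2\le|y|<\rho$. By
comparison with two discs, an $r$-flat set therefore satisfies
\begin{equation}\label{eq:green}
u_A(y):=\frac{\pi r}2G_A(0,y)=(r-|y|)^++O(L)\quad\text{for }|y|\ge r-2\sqrt r,
\qquad \max_z\omega(z)\le\frac{CL}r .
\end{equation}
Third (gambler's ruin), a walk started at distance $h$ from a line travels a
distance $\rho$ without crossing it with probability at most $C(h+1)/\rho$.

\begin{lemma}\label{lem:regular}
Let $A$ be $r$-flat with width $K$. W.h.p.\ the growth is \emph{regular}, in the
following sense.
\begin{itemize}
\item[(a)] For all $n\le r^2$, the set $A(n)$ is $r(n)$-flat with width $K+1$.
\item[(b)] Every branch grown in these steps, from $w$ to $w'$ say, has at most
$CL^2\big(L+\big||w'|-|w|\big|\big)$ sites.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n_\pm=\lfloor\pi(r\pm(K+\frac12)L)^2\rfloor$. By Theorem \ref{thm:JLS},
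w.h.p.\ $\cA_{n_-}\subset A\subset\cA_{n_+}$. Inclusions are preserved when two
sets are fed the same walks, so (a) follows from Theorem \ref{thm:JLS} applied at
the times $n_\pm+n$.

While (a) holds, a given site is added at a given step with conditional
probability at most $CL/r$. Put $p=\lceil L^2\rceil$. The probability that (a)
holds and that some path of $p$ sites is added in order, during some
$\lceil r\rceil$ consecutive steps, is at most
$Cr^4\,4^p\binom{\lceil r\rceil}p(CL/r)^p$. This is negligible. By (a), the new
sites of a branch from $w$ to $w'$ are all added within
$Cr(L+||w'|-|w||)$ consecutive steps, which gives (b).
\end{proof}

We draw branches as polygonal paths. Suppose that the growth is regular, that a
branch runs from a root to $w'$, and that $\rho>r+11L$ satisfies
$0\le|w'|-\rho\le CL$. By (b):
\begin{equation}\label{eq:crossing}
\parbox{0.82\textwidth}{the branch contains a crossing of the annulus
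$\{r+11L\le|y|\le\rho\}$ whose ends are within $CL^3$ of the root and of $w'$
respectively.}
\end{equation}

Now let $H$ be a half-plane whose boundary passes within distance $T$ of the
origin, and let $I_1,I_2$ be the points where $\partial H$ meets the circle of
radius $r$. Colour $A\cap H$ red and the rest of $A$ blue, and let colours be
inherited. A vacant site is \emph{contested} if it has both a red and a blue
neighbour.

\begin{lemma}\label{lem:contested}
Suppose that the growth is regular, and consider the steps $n\le21rT$.
\begin{itemize}
\item[(a)] A site contested at step $n$ is within $L^C(1+n/r)$ of $I_1$ or $I_2$.
\item[(b)] In any $\lceil r\rceil$ consecutive steps, at most $L^C$ sites are
contested when they are added.
\end{itemize}
\end{lemma}

\begin{proof}
A contested site has neighbours whose roots lie on opposite sides of
$\partial H$, so (a) follows from Lemma \ref{lem:regular}(b). This also gives (b)
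during the first $CrL$ steps.

For a later window, choose $\rho>r+11L$ such that the sites added in the window,
and their neighbours, have moduli in $[\rho,\rho+CL]$. Suppose that $N$ of these
sites are contested when added and are pairwise at distance at least $C'L^3$,
where $C'$ is large and $N\ge4$ is even. By \eqref{eq:crossing}, each has a red
and a blue crossing of the annulus ending within $CL^3$ of it. Choose one
crossing for each site, so that the colours alternate around the outer circle.

Crossings of different colours are disjoint. Two chosen crossings of the same
colour are also disjoint, since otherwise they would cut off one of the other
colour from the inner circle. Hence the colours alternate around the inner circle
too. An inner end further than $CL^3$ from $\partial H$ has the colour of its
side, and at most $CL^3$ inner ends are closer than this. So $N\le CL^3$, and (b)
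follows.
\end{proof}

The last estimate is a boundary Harnack principle with an exponent close to one.
It is proved by the usual method of improving a linear approximation from scale
to scale.

\begin{lemma}\label{lem:martin}
Let $A$ be $r$-flat and let $z\notin A$ be adjacent to $A$. Let
$T^{1/4}\le\rho\le\sqrt r$, and let $x\in A$ satisfy $|x-z|\ge2\rho$. Then there
is $k\in\mathbb R$ such that, for every neighbour $y$ of $z$,
\[
|G_A(x,y)-kG_A(0,y)|\lesssim\rho^{-15/8}\,r\,G_A(0,y)+\text{negligible}.
\]
\end{lemma}

\begin{proof}
Put $\delta(y)=(z-y)\cdot z/|z|$. In $B(z,\sqrt r)$ we have
$\{\delta\ge CL\}\subset A\subset\{\delta\ge-CL\}$, and $u_A=\delta+O(L)$ on $A$.

\emph{Step 1.} Let $T^{1/32}\le\sigma\le\sqrt r$. Suppose that $\varphi$ vanishes
off $A$, and that on $B(z,\sigma)$ it is bounded by $M$ and harmonic at the sites
of $A$. By gambler's ruin,
\begin{equation}\label{eq:lin}
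|\varphi(y)|\le CM(|\delta(y)|+L)/\sigma\qquad\text{on }B(z,3\sigma/4).
\end{equation}
We claim that there is a number $\lambda$, with $|\lambda|\lesssim M/\sigma$,
such that
\begin{equation}\label{eq:quad}
|\varphi(y)-\lambda\delta(y)|\lesssim M\big(|y-z|^2\sigma^{-2}+\sigma^{-1}\big)
\qquad\text{on }A\cap B(z,\sigma/8).
\end{equation}
By \eqref{eq:lin} and the interior difference estimate for harmonic functions,
$|\nabla\varphi|\lesssim M/\sigma$ on $B(z,\sigma/2)$. Let $\chi$ be a smooth
cutoff at scale $\sigma$, equal to $1$ on $B(z,\sigma/3)$ and vanishing outside
$B(z,\sigma/2-1)$. Then $\Delta(\chi\varphi)=\chi\Delta\varphi+f$. The first term
is supported in the layer $\{|\delta|\le CL\}$ and is $\lesssim M/\sigma$. The
second is supported where $\sigma/4\le|w-z|\le\sigma/2$, and
$\sum|f|\lesssim M$.

If $\delta(y)\le C'L$, with $C'$ large, then \eqref{eq:quad} follows from
\eqref{eq:lin} for any $|\lambda|\lesssim M/\sigma$. Otherwise let $y^*$ be a
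lattice point nearest to the reflection of $y$ in the line $\{\delta=0\}$. Then
$y^*\notin A$, so
\[
\varphi(y)=\sum_wJ(w)\,\Delta(\chi\varphi)(w),\qquad
J(w)=\mathfrak a(w-y)-\mathfrak a(w-y^*).
\]
In the layer, $|w-y|\ge\delta(y)/2$ and
$|J(w)|\le CL\delta(y)|w-y|^{-2}+C|w-y|^{-1}$. The sum of this bound over the
part of the layer in $B(z,\sigma)$ is $\lesssim1$. On the support of $f$,
Taylor's theorem gives
$J(w)=\delta(y)J_1(w)+O(|y-z|^2\sigma^{-2}+\sigma^{-1})$, where
$J_1=O(1/\sigma)$ does not depend on $y$. This proves \eqref{eq:quad} with
$\lambda=\sum fJ_1$.

\emph{Step 2.} By \eqref{eq:quad}, the function $\varphi-\lambda u_A$ satisfies
the hypotheses of Step 1 at scale $\sqrt\sigma$, with a bound
$\lesssim M/\sigma$. Start from $\varphi=G_A(x,\cdot)\le C\log r$, and apply this
at the scales $\rho$, $\rho^{1/2}$ and $\rho^{1/4}$. We obtain
$\psi=G_A(x,\cdot)-kG_A(0,\cdot)$ with $|\psi|\lesssim\rho^{-7/4}$ on
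$B(z,\rho^{1/8})$. By \eqref{eq:lin}, $|\psi|\lesssim\rho^{-15/8}$ on
$B(z,2L^3)$.

\emph{Step 3.} Run a walk from a neighbour $y\in A$ of $z$ until it leaves $A$,
reaches $\{\delta\ge C'L\}$, or leaves $B(z,L^3)$. The last alternative requires
$L^3-1$ steps in a strip of width $CL$, so its probability is negligible. Let $p$
be the probability of the second. By optional stopping,
$|\psi(y)|\lesssim\rho^{-15/8}p+\text{negligible}$, while $u_A(y)\ge p$.
\end{proof}

\section{Drift estimates}\label{sec:drift}

In this section we show that the mean displacement of an interface, while the
radius increases by $T$, is almost independent of the initial cluster and of its
radius. We write $\tau=T^{1/3}$ and $\ell=T^{10}$.

\subsection{One extra particle}

A \emph{state} is a pair $s=(A,R)$, where $R\subset A$ is the red set. Fix an
increasing function $F$, with values in $[0,1]$, of the set of sites of
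$B_{r+2T}$ which are eventually red. Let $U(s)$ be the mean of $F$ for the
process started from $s$. Then $U$ is increasing in $R$.

For $x\in A$, let $P^x$ be the transition operator which adds one particle
started at $x$. Put $P=P^0$, so that $PU=U$. For a vacant site $z$ adjacent to
$A$, let $\omega^x_R(z)$ and $\omega^x_B(z)$ be the probabilities that a walk
from $x$ first leaves $A$ by stepping to $z$ from a red and from a blue site
respectively. We omit the superscript when $x=0$. Let $s_R$ and $s_B$ be the
states obtained by adding $z$ with either colour, and set
\[
\Lambda(z)=U(s_R)-U(s_B),\qquad\Lambda^*(z)=P^zU(s_R)-P^zU(s_B).
\]
Both quantities lie in $[0,1]$.

\begin{lemma}\label{lem:comm}
\begin{itemize}
\item[(a)] If $x\in A$, then
\[
(P^xP-PP^x)U(s)=\sum_z\big(\omega_R^x\omega_B-\omega_B^x\omega_R\big)(z)\,\Lambda^*(z).
\]
\item[(b)] If $A$ is $r$-flat and $T^{-10}\le\beta\le1$, then
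$r\,\omega(z)\Lambda^*(z)\lesssim\Lambda(z)/\beta+\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Run the two walks until they first leave $A$. If they do so at different
sites, their order does not matter. If both exit at $z$, then the first to be
released colours $z$, and the other continues as a walk from $z$. The two orders
therefore differ only in the colour of $z$, and this gives the formula.

(b) Feed the same $m=\lceil\beta r\rceil$ walks from $0$ to $s_R$ and $s_B$. The
resulting difference in $U$ lies in $[0,1]$ and has mean $\Lambda(z)$. Let $E_j$
be the event that the $j$th walk first leaves $A$ at $z$, so
$\PP(E_j)=\omega(z)$. Given $E_j$, the rest of this walk is a walk from $z$,
independent of the others. Let $w$ be the site where it leaves $A\cup\{z\}$.

Let $E_j'$ be the event that none of the other $m-1$ walks first leaves $A$ at
$z$ and that, when they alone are added to $A\cup\{z\}$, none settles at $w$. By
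\eqref{eq:green} and Lemma \ref{lem:regular}, $E_j'$ fails with conditional
probability $\lesssim\beta$. On $E_j\cap E_j'$ the $j$th walk settles at $w$ and
no other walk visits $w$. The outcome is then the same as if the walk from $z$
had been added first, and in that order the mean difference in $U$ is
$\Lambda^*(z)$. The events $E_j\cap E_j'$ are disjoint, so
$\Lambda(z)\ge m\,\omega(z)(\Lambda^*(z)-L^C\beta)$. As $r\omega(z)\le CL$, the
claim follows.
\end{proof}

Let $H,I_1,I_2$ be as in Lemma \ref{lem:contested}. When $x$ is vacant, we define
$P^x$ to add the site $x$, coloured red if and only if $x\in H$.

\begin{proposition}\label{prop:one}
Let $A$ be $r$-flat and $s_0=(A,A\cap H)$. Suppose that $x\in B_{r+10L}$ is at
distance $d\in[\tau,2\ell]$ from $\{I_1,I_2\}$. Then
$|P^xU(s_0)-U(s_0)|\lesssim d^{-9/8}$.
\end{proposition}

\begin{proof}
Let $(s_n)$ be the chain started from $s_0$, with no extra particle. Put
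$D=P^xU-U$. Since $PU=U$, we have $D-PD=\Gamma$, where $\Gamma=(P^xP-PP^x)U$.
After $N=\lceil20rT\rceil$ steps, w.h.p.\ $B_{r+2T}$ is full, in which case
$D(s_N)=0$. Thus
\[
D(s_0)=\sum_{n<N}\E\,\Gamma(s_n)+\text{negligible}.
\]

While $x$ is vacant, the argument of Lemma \ref{lem:comm}(a) bounds
$|\Gamma(s_n)|$ by the probability that the next step adds $x$ with the colour of
the opposite side of $\partial H$. These terms sum to at most the probability
that $x$ ever receives that colour. If $x\notin A$, then $x$ is at distance at
least $cd$ from $\partial H$, so this is negligible by Lemma \ref{lem:regular}.

Now suppose that $x$ is occupied and that the growth has been regular up to step
$n$. Only contested sites $z$ contribute to $\Gamma(s_n)$. With $t=n/r$, they
satisfy
\[
|x-z|\ge\max\{d-L^C(1+t),\ ct-CL\}\ge2L^{-C'}(d+t),
\]
by Lemma \ref{lem:contested}(a) and flatness. Apply Lemma \ref{lem:martin} with
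$\rho=L^{-C'}(d+t)$. The constant $k$ cancels, and we get
\[
|\omega_R^x\omega_B-\omega_B^x\omega_R|\lesssim
\varepsilon_n\,r\,\omega_R\omega_B+\text{negligible},
\qquad\varepsilon_n=(d+n/r)^{-15/8}.
\]
Write $q_n=\omega_R\omega_B/\omega$ (with $0/0=0$) and $\Lambda_n$ for the values
in the state $s_n$. By Lemma \ref{lem:comm}(b),
\begin{equation}\label{eq:Dbound}
|D(s_0)|\lesssim\E\sum_{n<N}\sum_z\varepsilon_n\,q_n(z)
\big(\Lambda_n(z)/\beta+\beta\big)+\text{negligible}.
\end{equation}

We bound this sum using two facts. The process $U(s_n)$ is a martingale with
values in $[0,1]$, and the choice of colour for $z$ contributes
$q_n(z)\Lambda_n(z)^2$ to the conditional variance of its next increment. Hence
$\E\sum_{n,z}q_n\Lambda_n^2\le1$. Also, $\sum_zq_n(z)$ is at most the probability
that the next site added is contested. By Lemma \ref{lem:contested}(b), its
expected sum over any $\lceil r\rceil$ consecutive steps is $\lesssim1$.
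Therefore
\[
\E\sum_{n,z}\varepsilon_nq_n\lesssim d^{-7/8},\qquad
\E\sum_{n,z}\varepsilon_n^2q_n\lesssim d^{-11/4}.
\]
By Cauchy--Schwarz, \eqref{eq:Dbound} is
$\lesssim d^{-11/8}/\beta+\beta d^{-7/8}$. Take $\beta=d^{-1/4}$.
\end{proof}

\subsection{Changing the cluster}

The exponent $9/8$ exceeds one, so we can sum over a whole layer of particles.
Fix $I=re^{i\theta}$, and define the height $\eta$ and the lateral coordinate
$\xi$ by $y-I=(\eta(y)+i\xi(y))e^{i\theta}$. Put
$V(A,h)=U(A,A\cap\{\xi\le h\})$. This is increasing in $h$.

\begin{proposition}\label{prop:forget}
If $A$ and $A'$ are $r$-flat and agree outside $B(I,\ell)$, then
\[
V(A,0)\le V(A',T^{3/4})+T^{-1/25}.
\]
\end{proposition}

\begin{proof}
We pass from $A$ to $A'$ by changing one site at a time. All intermediate sets
are flat. First change the sites at distance at least $\tau$ from $I$. At most
$CL$ of them are at a distance in $[d,d+1)$, so by Proposition \ref{prop:one} the
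total change in $V(\cdot,0)$ is $\lesssim\tau^{-1/8}$.

There remain $\lesssim\tau$ sites. Let $S$ and $S'=S\cup\{x\}$ be two consecutive
sets, and let $n=\lceil20r\tau\rceil$. W.h.p., in the first $n$ steps from either
set, every site is within $h_0=\tau L^3$ of its root. Recolouring by half-planes
at step $n$ gives, up to negligible errors,
\begin{equation}\label{eq:recolour}
\E V(S(n),h-h_0)\le V(S,h)\le\E V(S(n),h+h_0),
\end{equation}
and likewise for $S'$. By the abelian property \cite{DF}, $S'(n)$ has the law of
the set obtained by adding to $S(n)$ a particle started at $x$. W.h.p.\ $S(n)$ is
$r(n)$-flat and contains $x$, and $|x|\le r(n)-\tau$. So Proposition
\ref{prop:one} applies at radius $r(n)$, with $d\ge\tau$. The new site is at
distance one from its parent, and hence, for some
$\varepsilon\lesssim\tau^{-9/8}$,
\[
\E V(S(n),h-1)-\varepsilon\le\E V(S'(n),h)\le\E V(S(n),h+1)+\varepsilon .
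\]
Together with \eqref{eq:recolour}, this gives
$V(S',h)\le V(S,h+2h_0+1)+2\varepsilon$, and the same with $S$ and $S'$
exchanged. Over all the remaining sites, the total shift is $\lesssim T^{2/3}$
and the total error is $\lesssim\tau^{-1/8}=T^{-1/24}$.
\end{proof}

\subsection{Changing the source}

To compare different radii, we translate one process so that the two boundaries
are nearly tangent.

\begin{lemma}\label{lem:local}
Consider two processes with sources $o_1,o_2\in\Z^2$, whose initial sets are flat
about their own sources, with radii $r_1,r_2$. Let $\cB=B(I,\ell)$, and suppose
that the initial sets agree in $\cB$. Suppose also that there is an affine
function $\delta$, with unit gradient and $\delta(I)=0$, such that
$r_i-|y-o_i|=\delta(y)+O(1)$ on $\cB$ for $i=1,2$. Then the processes can be
coupled so that, with probability $1-O(T^{-2})$, every initially vacant site of
$Q=B(I,T^2)\cap\{\delta>-2T\}$ has the same parent in both.
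\end{lemma}

\begin{proof}
Release particles in continuous time, at rate $2\pi r_i$. If $A$ is the current
cluster, a vacant site $z$ is then added through the edge $(y,z)$ at rate
$u^i(y)=\frac12\pi r_iG_A(o_i,y)$. By Lemma \ref{lem:regular} and
\eqref{eq:green}, the following hold w.h.p. Up to time $3T$ we have
$|u^1-u^2|\le CT$ on the outer boundary of $\cB$, and both clusters meet $\cB$
only in $\Omega=\cB\cap\{\delta>-4T\}$. By time $3T$ the set $Q$ is full. We stop
the coupling if one of the first two statements fails.

The rates inside $\cB$ can be produced as follows. Through each edge $(p,p')$
entering $\cB$, send walks at rate $u^i(p)$. A walk is discarded if it leaves
$\cB$, and otherwise settles at the first vacant site. Since $u^i$ is harmonic on
$A\cap\cB$ and vanishes off $A$, an edge $(y,z)$ in $\cB$ is used at rate
\[
\tfrac14\sum_{(p,p')}u^i(p)\,G_{A\cap\cB}(p',y)=u^i(y),
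\]
as required. Let the two processes share entering walks at rate
$\min(u^1(p),u^2(p))$. Sites outside $\cB$ are added independently, at the
correct rates. Call a walk \emph{lone} while it is moving in only one process:
either it entered unshared, or it has already settled in the other. If no lone
walk visits $Q$, the parents in $Q$ agree.

Let $g(y)$ be the probability that a walk from $y$ hits $Q$ before leaving
$\Omega$. Let $Z$ be the sum of $g$ over the sites of $\cB$ occupied in exactly
one process, plus the value of $g$ at the lone walk if one is in progress. A
shared walk becomes lone by removing a discrepancy at its own position, which
leaves $Z$ unchanged. Steps of a lone walk do not increase the mean of $Z$, since
$g$ is superharmonic on $\Omega$, and settling does not increase $Z$. So $Z$
increases in mean only through unshared entries. It starts at $0$, and it is at
least $1$ when a lone walk is in $Q$. The probability of such a visit is
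therefore at most $CT^2\sum_{(p,p')}g(p')$. By reversibility and gambler's ruin,
\[
\sum_{(p,p')}g(p')\le\sum_{y\in Q}\sum_{(p,p')}G_\Omega(y,p')
\le C|Q|\,T^2/\ell\le CT^{-4}.\qedhere
\]
\end{proof}

\subsection{The mean displacement}

Given an $r$-flat set $A$ and an angle $\theta$, let
$W=\{w\in\Z^2:T\le\eta(w)<T+1,\ |\xi(w)|\le T^2/2\}$, and put
\[
Y=\max\{\xi(w):w\in W,\ \text{the root of $w$ has }\xi\le0\}.
\]
We truncate $Y$ to the interval $[-TL^3,TL^3]$. For regular growth
$|Y|\le CTL^2$, so the truncation has no effect. Let $\kappa=1/26$.

\begin{proposition}\label{prop:drift}
Let $Y_1,Y_2$ correspond to $(r_1,A_1,\theta_1)$ and $(r_2,A_2,\theta_2)$, where
$A_i$ is $r_i$-flat with width $1$ and $|\theta_1-\theta_2|\le T^{-10}$. Then
$|\E Y_1-\E Y_2|\le T^{1-\kappa}$.
\end{proposition}

\begin{proof}
Let $b=T^{3/4}$, and use the coordinates of the first process. Translate the
second by a lattice vector so that its base point has $\xi\in[b+2,b+4]$ and
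$\eta\in[-5,-3]$. Let $\hat A$ agree with the translated $A_2$ in $B(I,\ell)$ and
with $A_1$ elsewhere. Since $\ell^2\le r_i$ and $\ell|\theta_1-\theta_2|\le1$,
the set $\hat A$ is $r_1$-flat with width $2$. Define $\hat Y$ like $Y_1$, but
starting from $\hat A$ and using the roots with $\xi\le b$.

For each $h$, the event that some red site of $W$ has $\xi\ge h$ is increasing.
So Proposition \ref{prop:forget} gives
$\PP(Y_1\ge h)\le\PP(\hat Y\ge h)+T^{-1/25}$.

Couple the process started from $\hat A$ with the second process by Lemma
\ref{lem:local}. Suppose that the coupling succeeds and that both are regular.
The branch leading to the site which attains $\hat Y$ then belongs to both
processes. In the coordinates of the second, its root has $\xi\le0$. It passes
through the set $W$ of the second process, which lies slightly lower, within
$CL^3$ of its final site. Hence $\hat Y\le Y_2+b+CL^3$. Integrating over
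$|h|\le TL^3$ gives $\E Y_1\le\E Y_2+T^{1-\kappa}$, and the statement is
symmetric.
\end{proof}

\section{Limit directions}\label{sec:limit}

Define $v_T(\theta)=\E Y/T$ for $r=T^{20}$ and $A=B_r$. Then $|v_T|\le L^3$ and
$v_T(\theta+\pi/2)=v_T(\theta)$. By Proposition \ref{prop:drift}, every flat set
of width $1$ gives $\E Y=Tv_T(\theta)+O(T^{1-\kappa})$. In this section we
concatenate these displacements. Arguments of complex numbers are always
continued along branches.

\subsection{The drift function}

A \emph{block} is the period in which the radius $r(n)$ grows from $r$ to
$r'=r+T+10L$.

\begin{lemma}\label{lem:block}
Let $A$ be $r$-flat with width $1$, and suppose that the growth is regular. If
$y$ is occupied at the end of the block, $|y|\ge r'-3L$, and the root of $y$ has
argument at most $\theta$, then $\arg y\le\theta+(Y+L^4)/r$.
\end{lemma}

\begin{proof}
Suppose not. The branch from the root to $y$ has at most $CTL^2$ sites and
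$|Y|\le CTL^2$, so the branch lies within $CTL^2$ of $I$. It passes through $W$
at a site $w$ with $\xi(w)\le Y$, and $|y-w|\le CL^3$. As
$r(\arg y-\theta)=\xi(y)+o(1)$, this is a contradiction.
\end{proof}

Given consecutive blocks with starting radii $r_j$, and an initial angle, define
the \emph{envelope} by
\begin{equation}\label{eq:env}
\phi_{j+1}=\phi_j+(Y_j+L^4)/r_j ,
\end{equation}
where $Y_j$ is the displacement for block $j$ at the angle $\phi_j$. So that the
envelope is always adapted, set $Y_j=Tv_T(\phi_j)$ if the block does not start
from a flat set of width $1$, or if $W$ is not full at its end. The last site of
a branch to be present at the end of a block has a vacant neighbour, if the
branch continues, so Lemma \ref{lem:block} applies to it. Hence, while all blocks
start flat and are regular, a branch which is below the envelope at the start of
one block is below it at the start of every later block. Here the position of a
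branch means the argument of its last site present.

\begin{proposition}\label{prop:v}
Let $T_k=2^{2^k}$. There is a continuous function $v$, odd about every multiple
of $\pi/4$, such that $|v_{T_k}-v|\le CT_k^{-\kappa}$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:odd}
|v_T(\theta)+v_T(-\theta)|\le CT^{-\kappa}.
\end{equation}
Start from $B_r$ with $r=T^{20}$. Let $Y^-$ be the least value of $\xi$ over the
sites of $W$ whose root has $\xi\ge0$, truncated as before. By reflection,
$\E Y^-=-Tv_T(-\theta)$. Consecutive sites of $W$ are a bounded distance apart,
so $Y^-\le Y+C$ for regular growth.

For the other direction, let $Y'$ be the displacement at the angle
$\theta-L^4/r$, and let $w'$ and $w$ attain $Y'$ and $Y^-$. The root of $w'$ has
$\xi\le-L^4+1$ and the root of $w$ has $\xi\ge0$. Their branches are thus
disjoint, and both lie within $CTL^2$ of $I$. Disjoint crossings keep their
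order, so \eqref{eq:crossing} gives $\xi(w')\le\xi(w)+CL^3$. Therefore
$Y'\le Y^-+2L^4$. Taking means and using Proposition \ref{prop:drift} proves
\eqref{eq:odd}.

Next we compare $T$ with $T^2$. Start from $B_r$ with $r=T^{40}$, and run the
envelope with parameter $T$ from $\phi_0=\theta$ for
$J=\lfloor T^2/(T+10L)\rfloor-1$ blocks. By Lemma \ref{lem:regular}, w.h.p.\ all
these blocks start flat with width $1$ and are regular. The displacement with
parameter $T^2$ is then at most $r(\phi_J-\theta)+CTL^2$. Also
$|\phi_j-\theta|\le T^{-10}$ throughout, so by Proposition \ref{prop:drift},
\[
T^2v_{T^2}(\theta)\le J\big(Tv_T(\theta)+CT^{1-\kappa}\big)+CTL^2 .
\]
Thus $v_{T^2}\le v_T+CT^{-\kappa}$. Applying this at $-\theta$ and using
\eqref{eq:odd} gives the reverse inequality.

It follows that $v_{T_k}$ converges to a limit $v$ at the stated rate. The limit
is odd and has period $\pi/2$, so it is odd about every multiple of $\pi/4$. By
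Proposition \ref{prop:drift}, $|v(\theta)-v(\theta')|\le CT_k^{-\kappa}$ whenever
$|\theta-\theta'|\le T_k^{-10}$, so $v$ is continuous.
\end{proof}

\subsection{Barriers}

We return to the process $\cA_n$. Divide time into consecutive blocks, using for
block $j$ the parameter $T(j)\in\{T_k\}$ with $T(j)^{20}\le r_j<T(j)^{40}$. By
Theorem \ref{thm:JLS}, Lemma \ref{lem:regular} and Borel--Cantelli, almost surely
all but finitely many blocks start flat with width $1$ and are regular.

Consider an envelope started in block $j_0$ at a fixed angle. By Propositions
\ref{prop:drift} and \ref{prop:v},
\begin{equation}\label{eq:decomp}
\phi_{j+1}-\phi_j=\frac{T(j)}{r_j}\,v(\phi_j)+e_j+(M_{j+1}-M_j),
\end{equation}
where $M$ is a martingale started at $0$, and
\[
|e_j|\le CT(j)^{1-\kappa}/r_j,\qquad
|M_{j+1}-M_j|\le2T(j)(\log T(j))^6/r_j .
\]
The blocks with parameter $T_k$ contribute $O(T_k^{-\kappa}\log T_k)$ to
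$\sum|e_j|$, so $\sum_{j\ge j_0}|e_j|\to0$ as $j_0\to\infty$. The squares of the
bounds on the increments of $M$ sum to $O(r_{j_0}^{-1/2})$. By Azuma's
inequality, $\PP(\sup|M|>\varepsilon)$ is summable in $j_0$ for each
$\varepsilon>0$. Thus, for each fixed starting angle, almost surely
\begin{equation}\label{eq:small}
\sup_j|M_j|+\sum_{j\ge j_0}|e_j|\longrightarrow0\qquad\text{as }j_0\to\infty .
\end{equation}

\begin{proposition}\label{prop:barrier}
Let $\alpha<\beta$. If $v\le0$ on $[\alpha,\beta]$, then almost surely there is
$\rho_0$ such that no branch outside $B_{\rho_0}$ runs from argument at most
$\alpha$ to argument at least $\beta$. If $v\ge0$ on $[\alpha,\beta]$, the same
holds for branches from argument at least $\beta$ to argument at most $\alpha$.
\end{proposition}

\begin{proof}
By reflection it is enough to treat the first case. Choose
$\alpha<\alpha'<\beta'<\beta$, and start an envelope at $\alpha'$ in every block.
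An envelope which exceeds $\beta'$ must first cross $[\alpha',\beta']$ upwards,
and during that crossing the first term of \eqref{eq:decomp} is not positive. Its
steps tend to zero, so by \eqref{eq:small} this happens for only finitely many
starting blocks.

By Lemma \ref{lem:regular}(b), the argument of a branch changes by $o(1)$ within
a block. So a branch which starts far from the origin, at argument at most
$\alpha$, is below $\alpha'$ at the start of the next block. It then stays below
the envelope started there, and never reaches $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Work on the event that Proposition \ref{prop:barrier} holds for all intervals
with rational endpoints to which it applies. Let $\varepsilon=\pi/32$. On each
interval $(k\pi/4-\varepsilon,k\pi/4+\varepsilon)$ the function $v$ is continuous
and odd about the centre. So it is non-positive on one subinterval and
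non-negative on another. Hence, outside some ball $B_{\rho_0}$, no branch crosses
any of these intervals in either direction.

For $k=0,1,2,3$, take sites tending to infinity in the direction
$k\pi/2+\pi/8$. Followed backwards, the branch to such a site stays in the sector
\begin{equation}\label{eq:sector}
k\pi/2-\varepsilon<\arg y<k\pi/2+\pi/4+\varepsilon
\end{equation}
until it enters $B_{\rho_0}$. By K\"onig's lemma, each of these sectors contains
an infinite branch. The sectors are disjoint, so $\cT$ has at least four ends.

The argument along any infinite branch is bounded, by the same barriers. If it
did not converge, it would cross some interval infinitely often in both
directions. That interval contains a subinterval on which $v\le0$ or $v\ge0$,
which contradicts Proposition \ref{prop:barrier}.

Finally, suppose that $v<0$ on a closed interval with rational endpoints, and let
$\alpha<\beta$ be rational points in its interior. We have
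$\sum_jT(j)/r_j=\infty$. By \eqref{eq:decomp} and \eqref{eq:small}, the envelope
started at $\beta$ in any sufficiently late block eventually falls below
$\alpha$. So no infinite branch has its direction in $(\alpha,\beta)$. The case
$v>0$ follows by reflection.
\end{proof}

\section{An example of coexistence}\label{sec:example}

Theorem \ref{thm:main} produces four infinite branches which may separate far
from the origin. A local modification makes them separate at the first step.

\begin{corollary}
With positive probability, all four neighbours of the origin are children of the
origin, and each has infinitely many descendants.
\end{corollary}

\begin{proof}
Take the four branches in the sectors \eqref{eq:sector}, continued backwards to
the origin. Choose a large square $S\supset B_{\rho_0}$ centred at $0$, and then
$n$ with $S\subset\cA_n$. Let $w_0,\dots,w_3$ be the last sites of the four
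branches in $\cA_n$. Followed backwards from these sites, the branches stay in
$\cA_n$ and are disjoint until they reach $S$. They do so at four points whose
mutual distances are comparable to the side of $S$. Such points can be joined to
$0$ inside $S$ by paths which meet only at $0$.

There are countably many possibilities for $(\cA_n,w_0,\dots,w_3)$. So we can fix
a finite connected set $A$ and sites $w_0,\dots,w_3\in A$ with two properties.
First, $A$ contains paths from $0$ to the $w_k$ which meet only at $0$. Second,
for the process started from $A$, with positive probability each $w_k$ is the
root of infinitely many sites.

Extend the four paths to a spanning tree of $A$. With positive probability the
first particles build exactly this tree, since each can walk along the tree to
the site that it is to fill. The subsequent growth depends only on $A$, and the
result follows.
\end{proof}

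In particular, give the four neighbours of the origin different colours and let
later sites inherit them. With positive probability, all four colours occupy
infinitely many sites.

\end{document}
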